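\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ro}{{\cal R}_0}

\begin{document}

\title{Exact Time Evolution of the Spread of Diseases with a General Infectivity Profile on Networks with Partner Turnover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a scalar renewal equation for a disease with a general infectivity profile on a network whose links are continually broken and re-formed, and we prove that it is exact for large populations. The epidemic starts from one case, the convergence is uniform over the whole time axis, and the degree distribution needs only a finite second moment. For constant rates this establishes the neighbour-exchange and dormant-contact equations, the second of which Leung and Diekmann conjectured to be exact. We then show that partner exchange, which never lowers the reproduction number, can reduce the final size from nearly one to nearly zero. We close with two extensions.
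\end{abstract}

\section{Introduction}

Public health planning needs the whole course of an outbreak: when incidence peaks, how high it rises, and how many people are eventually infected. This course depends on how infectivity varies with the age of infection, on how many contacts each person has, and on how long those contacts last. Here we treat these three ingredients together.

An outbreak passes through a stochastic, an exponential and a declining phase. Davoudi and Pourbohloul \cite{DP} proposed to follow it with a renewal equation for the rate of new infections. Their equation admits a general infectivity profile, but its kernel is approximate and dynamic networks are only outlined. For \emph{static} networks the exact equation is now known \cite{Volz,KN}. It was proved for constant rates in \cite{DDMT,JLW}, and for general profiles and bounded degrees by Barbour and Reinert \cite{BR}; see also \cite{BHK}.

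Less is known for \emph{dynamic} networks. Volz and Meyers \cite{VM} and Miller, Slim and Volz \cite{MSV} derived differential equations for constant rates, with partners replaced either at once or after a dormant period. These derivations are heuristic. Leung and Diekmann \cite{LD} based the second model on an assumption that they call mean field at distance one, and conjectured that it is exact in the large population limit. The closest rigorous results are the following two. Huang and R\"ollin \cite{HR} treat one initial case, with constant rates, on dynamic Erd\H{o}s--R\'enyi graphs, conditionally on a possibly strict subset of the outbreak event. Milewska, van der Hofstad and Zwart \cite{MHZ} treat locally convergent dynamic graphs, including networks with partner exchange. They require a positive fraction of initial cases and a bounded time interval, and they describe the limit through an epidemic on a limiting graph rather than by a closed equation.

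Below, we first give one closed equation for both kinds of turnover. We prove that it describes every major outbreak started by a single case, from beginning to end (Theorem \ref{thm:main}). We then apply it to the simplest networks, where turnover can protect the population (Theorems \ref{thm:collapse} and \ref{thm:markov}). Finally, we extend it to prevalence and to intermittently active links.

\section{Theory}

\subsection{Basic Notions}\label{sec:basic}

There are $N$ vertices. Vertex $v$ carries $d_v$ stubs, and $M=\sum_v d_v$. A link joins two stubs, which are then partners; loops and multiple links are allowed. As $N\to\infty$, we assume that the proportion of vertices with $k$ stubs tends to $p_k$, and that
\[
z_1=\sum_k kp_k>0,\qquad \frac1N\sum_v d_v^2\to\sum_k k^2p_k<\infty .
\]
Hence $d_{\max}=o(\sqrt N)$, and large degrees contribute uniformly little to the second moment. We write
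\[
G(x)=\sum_kp_kx^k,\qquad g(x)=G'(x)/z_1,\qquad \pi(x)=xg(x),\qquad Z_x=g'(1),
\]
so that $Z_x$ is the average excess degree. The network follows one of two dynamics. In both, each link ends at rate $\eta$.

\emph{Exchange.} Here $M$ is even, $\eta\ge0$, and the stubs are initially paired uniformly at random. Every two links are re-paired in each of the two other ways at rate $\eta/(M-2)$. The case $\eta=0$ is the static network. We set $\ell=1$, $\omega=\infty$ and $e^{-\omega a}=0$.

\emph{Dormancy.} Here $\eta,\nu>0$, $\omega=\eta+\nu$, $\ell=\nu/\omega$ and $\ell_0=1-\ell$. When a link ends, both stubs become free. Every two free stubs are linked at rate $\nu/(\ell_0M)$. Initially the links form a uniform partial pairing in which the number $M_0$ of free stubs satisfies $M_0/M\to\ell_0$. In this model the degree of each vertex changes with time.

Each vertex has an infectivity profile $\lambda_v$. The profiles are independent copies of a measurable random function $\lambda$, independent of the network, with
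\[
0\le\lambda(\tau)\le\lambda^*<\infty,\qquad \int_0^\infty(1+\tau)\,\E\lambda(\tau)\,d\tau<\infty .
\]
At age of infection $\tau$, vertex $v$ transmits along each of its links at rate $\lambda_v(\tau)$. A vertex can be infected only once. An infectivity function $\lambda_i$ and a time-to-removal $\tau_r$, as in \cite{DP}, correspond to $\lambda(\tau)=\lambda_i(\tau)1\{\tau<\tau_r\}$.

One uniformly chosen vertex is infected at time $0$. We let $n(t)$ be the number infected by time $t$, with $n(t)=0$ for $t<0$, and $N_s=N-n$. For $0\le a\le\tau$ we define
\[
f(a,\tau)=\E\Big[\lambda(\tau)\,e^{-\eta(\tau-a)-\int_a^\tau\lambda}\Big],\qquad F(a,\tau)=\int_a^\tau f(a,\tau')\,d\tau' .
\]
Thus $f(a,\cdot)$ is the density of the first transmission along a link held at age $a$, before that link ends.

\subsection{Disease Transmission Dynamics on a Dynamic Network}

We first motivate the equation; the proof does not use this interpretation. Following \cite{Volz,MSV}, let $\theta(t)$ be the probability that a stub has received no transmission by time $t$, and let $j=-\theta'$. The susceptible fraction is then $G(\theta)$, and the rate of new infections is $J=NG'(\theta)j$. Let $w$ be the same probability for a stub that is about to be linked. Let $u$ be the probability that neither end of a link had received a transmission when the link was formed. Then
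\begin{equation}\label{eq:wu}
w(t)=\int_0^\infty\omega e^{-\omega a}\theta(t-a)\,da,\qquad u(t)=\int_0^\infty\eta e^{-\eta a}w(t-a)^2\,da,
\end{equation}
with $w=\theta$ if $\omega=\infty$, and $u=1$ if $\eta=0$.

A vertex infected at time $r$ transmits at time $t$ either along a link that it held at time $r$, or along one formed at a time $s\in(r,t)$. Adding the two contributions gives
\begin{equation}\label{eq:main}
j(t)=\int_{-\infty}^t j(r)\,K_\theta(r,t)\,dr,
\end{equation}
where
\begin{align}
K_\theta(r,t)={}&\ell\,g'(\theta(r))\,u(r)\,f(0,t-r)\nonumber\\
&+\ell\eta\int_r^t\Big[\pi'(\theta(r))\big(1-e^{-\omega(s-r)}\big)+g'(\theta(r))\,w(r)\,e^{-\omega(s-r)}\Big]\nonumber\\
&\hspace{5cm}\times w(s)\,f(s-r,t-r)\,ds .\label{eq:kernel}
\end{align}
An \emph{epidemic curve} is a nonconstant, nonincreasing, absolutely continuous function $\theta:\mathbb R\to[0,1]$ with $\theta(-\infty)=1$ that satisfies \eqref{eq:wu}--\eqref{eq:kernel} almost everywhere. We write $x=1-\theta$, $\theta_\infty=\theta(\infty)$ and $x_\infty=1-\theta_\infty$.

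For a constant $\theta\equiv c$ the kernel is a function $K_c(t-r)$, and we let $R(c)$ be its integral. The initial kernel $K=K_1$ and the basic reproduction number are
\[
K(\tau)=\ell Z_xf(0,\tau)+\ell\eta\int_0^\tau(Z_x+1-e^{-\omega a})f(a,\tau)\,da,\qquad \Ro=R(1).
\]
The kernel \eqref{eq:kernel} is increasing in $\theta$ and involves only times up to $t$. So, for nonincreasing $\theta$,
\begin{equation}\label{eq:sandwich}
K_{\theta(t)}(t-r)\le K_\theta(r,t)\le K(t-r)\le(Z_x+1)\,\E\lambda(t-r).
\end{equation}
Moreover $K_c\ge(1-\varepsilon)K$ when $c$ is close enough to $1$, whatever the value of $\eta$.

The first infections are described by a branching process $\cal B$. The ancestor has $k$ stubs with probability $p_k$, and every later individual with probability $kp_k/z_1$. Each individual has its own profile. At birth, one stub is linked to the parent (if there is one). Every other stub is, independently, linked to a susceptible with probability $\ell$ and otherwise free. Links end at rate $\eta$. A free stub is linked to a new susceptible at rate $\nu$, or at once under exchange. The first transmission along a link to a susceptible produces a child. Let $P_0$ be the probability that $\cal B$ is infinite.

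\begin{theorem}\label{thm:main}
The following holds under either dynamics.

(a) If $\Ro\le1$, then $n(\infty)$ is bounded in probability.

(b) If $\Ro>1$, there is an epidemic curve $\theta$, and it is unique up to translation in time. The probability of a major outbreak ${\cal M}=\{n(\infty)\ge\log N\}$ tends to $P_0>0$, and outside $\cal M$ the size $n(\infty)$ is bounded in probability. There are random times $t_N$ such that, conditionally on $\cal M$, $t_N=O(\log N)$ with probability tending to one, and
\[
\sup_{t\in\mathbb R}\Big|\frac{N_s(t_N+t)}{N}-G(\theta(t))\Big|\to0\quad\text{in probability.}
\]
In particular, the final size $n(\infty)/N$ of a major outbreak tends to $1-G(\theta_\infty)$.
\end{theorem}

The rest of this section is the proof. Constants $C,c>0$ do not depend on $N$, and w.h.p.\ means with probability tending to one. The \emph{drift} of a process is the density of its compensator.

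\subsection{Rates of Change in the Finite Network}

As for static networks \cite{DDMT,JLW}, we reveal information only when it is needed, but we keep the network dynamics fully visible. Run the dynamics on $M$ numbered \emph{places}, and attach the stubs to the places by an independent uniform bijection. By symmetry, this produces the network of Section \ref{sec:basic}.

We observe the links between places as they change. When a vertex is infected, we also observe its identity, its places and its entire profile. Those places are called infected from then on, and all others are susceptible. Given the observed history, the stubs of susceptible vertices remain uniformly distributed over the susceptible places. So when a susceptible place receives a transmission, its owner is chosen among the susceptible vertices in proportion to its number $k$ of stubs. The owner's other $k-1$ places are a uniform sample from the remaining susceptible places, and its profile is a fresh copy of $\lambda$.

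\begin{lemma}\label{lem:long}
Let $\varepsilon,c>0$. Suppose that a pure jump process $Q$ starts at or below $\varepsilon M/2$, has bounded jumps occurring at rate at most $CM$, and has drift at most $-cM$ whenever $Q\ge\varepsilon M/2$. Then w.h.p.\ $Q<\varepsilon M$ for a time $N^3$.
\end{lemma}

\begin{proof}
For a small fixed $\xi>0$, the drift of $e^{\xi Q}$ is nonpositive when $Q\ge\varepsilon M/2$, and at most $CMe^{\xi\varepsilon M/2}$ otherwise. By optional stopping, the probability of reaching $\varepsilon M$ is at most $(1+CMN^3)e^{-\xi\varepsilon M/2}$.
\end{proof}

Under dormancy, $M_0$ has drift $\eta(M-M_0)-\nu M_0(M_0-1)/(\ell_0M)$. Applying the lemma to $\pm(M_0-\ell_0M)$, we find $\varepsilon_N\to0$ such that w.h.p.\ $|M_0/M-\ell_0|\le\varepsilon_N$ on $[0,N^3]$. Under either dynamics, the expected number of transmissions at ages above $N^{3/2}$ is at most $M\int_{N^{3/2}}^\infty\E\lambda=o(1)$. So w.h.p.\ the epidemic is over by time $N^{5/2}$. From now on all processes are stopped at time $N^3$, or earlier if $|M_0/M-\ell_0|>\varepsilon_N$.

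Let $S_k$ be the number of susceptible vertices with $k$ stubs, and put $X=\sum kS_k$ and $X_2=\sum k(k-1)S_k$. Let $Y$ be the number of susceptible places with a susceptible partner. For a place $a$ of a vertex $v$ infected at time $t_a$, put $\lambda_a(t)=\lambda_v(t-t_a)$, and let $\sigma_a$ be the indicator that $a$ has a susceptible partner. Define
\[
I=\sum_a\lambda_a\sigma_a,\qquad h=I/X\le\lambda^*,\qquad \chi=hX_2/(X-1),
\]
with $h=0$ if $X=0$. Infections occur at rate $I$, and a susceptible vertex with $k$ stubs is infected at rate $kh$. A given susceptible place is sampled as one of the other $k-1$ places at rate $\chi$ if it has no infected partner, and at rate $\chi+O(1/N)$ otherwise.

Under exchange we put $q=X/M$ and $\nu_a=\eta$. Under dormancy we let $\ell_0Mq$ be the number of free susceptible places, and $\nu_a=\nu1\{a\text{ is free}\}$. We use $\nu\ell_0=\eta\ell$, and that under exchange two unlinked places become partners at rate $\eta/(M-2)$. As long as $X/M$ is bounded below, the drifts are
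\begin{align}
\sigma_a:&\quad-(\lambda_a+\eta+\chi)\sigma_a+\nu_aq+O(1/N),\label{eq:dsigma}\\
Y:&\quad-2\chi Y+\eta(\ell Mq^2-Y)+O(d_{\max}).\label{eq:dY}
\end{align}
The last error accounts for both ends of a link being sampled together. Under dormancy we also have the drifts
\begin{equation}\label{eq:dq}
q:\ -\chi q+\omega(X/M-q)+o(1),\qquad \nu_a:\ \omega(\eta\ell-\nu_a)+o(1),
\end{equation}
where the errors are $O(\varepsilon_N+1/N)$.

For $t_a\le r\le s\le t$ define
\[
\psi_a(s,t)=\lambda_a(t)e^{-\eta(t-s)-\int_s^t\lambda_a},\qquad \hat\nu_a(r,s)=\eta\ell+(\nu_a(r)-\eta\ell)e^{-\omega(s-r)} .
\]
By \eqref{eq:dq}, the drift of $\hat\nu_a(r,s)$ in $r$ is $o(1)e^{-\omega(s-r)}$. Under exchange $\hat\nu_a=\eta$.

Suppose that a vertex with $k$ stubs is infected at time $r$. The place through which it is infected has an infected partner. Summing over its places and averaging over the sample, we get
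\begin{align}
\E\sum_a\sigma_a(r)&=(k-1)\frac{Y}{X-1}\big(1+O(d_{\max}/N)\big),\label{eq:new1}\\
\E\sum_a\hat\nu_a(r,s)&=\eta\ell\Big[k\big(1-e^{-\omega(s-r)}\big)+(k-1)\frac{qM}{X-1}e^{-\omega(s-r)}\Big].\label{eq:new2}
\end{align}
Independently of the sample, $\psi_a(s,t)$ has mean $f(s-r,t-r)$.

We also need a measure of the infections still to come, in the spirit of the reproductive value of a branching process \cite{Nerman}. Fix $D,L\le\infty$ and $\bar q\ge0$. Call an infected place \emph{active} if its owner has at most $D$ stubs and was infected less than $L$ ago. For such a place put
\[
A_a(s)=\int_s^{t_a+L}\psi_a(s,t)\,dt\le1,\qquad V_a(r)=\sigma_a(r)A_a(r)+\bar q\int_r^{t_a+L}\hat\nu_a(r,s)A_a(s)\,ds,
\]
and let $V$ be the sum of $V_a$ over active places. Since $A_a'=(\lambda_a+\eta)A_a-\lambda_a$, the drift of $V_a$ is
\begin{equation}\label{eq:dV}
-\lambda_a\sigma_a-\chi\sigma_aA_a+\nu_a(q-\bar q)A_a
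\end{equation}
plus an error whose absolute value has time integral at most $o(1)\int A_a(s)\,ds$. By \eqref{eq:new1} and \eqref{eq:new2}, the places of a newly infected vertex add to $V$ the mean amount
\begin{multline}\label{eq:Vbar}
\bar V=\sum_{k\le D}\frac{kS_k}{X}\Big\{(k-1)\frac{Y}{X}F(0,L)\\
+\bar q\eta\ell\int_0^L\Big[k(1-e^{-\omega a})+(k-1)\frac{qM}{X}e^{-\omega a}\Big]F(a,L)\,da\Big\}+o(1).
\end{multline}
Let $u_c=c^2$ if $\eta>0$, and $u_c=1$ if $\eta=0$. Substitution shows that $\bar V=R(c)+o(1)$ when $D=L=\infty$ and
\begin{equation}\label{eq:state}
S_k=Np_kc^k,\qquad q=\bar q=\pi(c),\qquad Y=\ell Mu_cg(c)^2 .
\end{equation}

\subsection{The Stochastic Phase}

\begin{lemma}\label{lem:early}
We have $P_0>0$ if and only if $\Ro>1$. For fixed $m$, $\Prob(n(\infty)\ge m)$ tends to the probability that $\cal B$ has at least $m$ individuals. On this event, the time at which $n$ reaches $m$ is bounded in probability.
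\end{lemma}

\begin{proof}
A parent and its child share the time at which their link ends; dependence of this kind is discussed in \cite{LT}. If we give each child the remaining lifetime of that link as its type, $\cal B$ becomes a multi-type branching process. By lack of memory, the mean measure of the children's types is a multiple of the exponential law of rate $\eta$, whatever the parent's type. Averaged over this law, the mean number of children is $\Ro$. So, from the first generation on, the mean generation sizes are geometric with ratio $\Ro$.

The probability of having no children is bounded below uniformly in the type, so the generation sizes tend to $0$ or $\infty$. If $\Ro\le1$, Fatou's lemma excludes $\infty$.

If $\Ro>1$, keep only births from parents with at most $D$ stubs and age at most $L$. For large $D$ and $L$ the ratio is still some $R'>1$, and the offspring numbers have uniformly bounded second moments. Sum the mean offspring numbers of the individuals in generation $i\ge1$, and divide by $R'^{\,i}$. This is a martingale with positive mean, whose increments have variance $O(R'^{-i})$. Its limit is therefore nonzero with positive probability, and $P_0>0$.

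Now observe the epidemic for a fixed time, or until $n=m$. The number of infected places is bounded in probability. The epidemic follows the rules of $\cal B$, with rates and probabilities correct up to $o(1)$, unless one of two events occurs. The first is that a sampled place is the partner of an infected or another sampled place. The second is that a network move involves two infected places that are not partners. Both have probability $o(1)$.

Finally, in either process the first $m$ individuals make on average at most $Cm\int_L^\infty\E\lambda$ transmissions at ages above $L$. If they make none, the count reaches $m$ by time $mL$ or never. Letting $L\to\infty$ finishes the proof.
\end{proof}

This proves Theorem \ref{thm:main}(a). For the rest of the section, $\Ro>1$.

\subsection{The Exponential Phase}

Let $T_\varepsilon$ be the first time at which $X<(1-\varepsilon)M$.

\begin{lemma}\label{lem:growth}
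There are $\varepsilon,c_1,L,C>0$ such that, uniformly in $m\ge5$, with probability at least $1-C/m-o(1)$,
\[
n(t-L)\le(1-c_1)\,n(t)\qquad\text{for all }t<\min(T_\varepsilon,N^3)\text{ with }n(t)\ge m .
\]
\end{lemma}

\begin{proof}
Before $T_\varepsilon$ at most $\varepsilon M$ places are infected. Hence, for large $N$, we have $q\ge1-C\varepsilon$, $Y\ge(\ell-3\varepsilon)M$ and $kS_k\ge kp_kN-\varepsilon M-o(N)$. Take $\bar q=1-C\varepsilon\le q$. By \eqref{eq:Vbar} we can choose $c>0$ and finite $D,L$, and then $\varepsilon$, so that $\bar V\ge1+3c$ and
\[
\chi\sum_a\sigma_a\le\chi\,\varepsilon M\le cI .
\]
By \eqref{eq:dV} the drift of $V$ is then at least $2cI$, up to errors that total $o(1)n(t)$ by time $t$. Since $n$ has drift $I$,
\[
V(t)\ge2c\,(n(t)-1)-o(1)\,n(t)+\mu(t),
\]
where $\mu$ is the martingale part of $V-2cn$.

Stop when $n$ reaches $2m$. Each $V_a$ is bounded, and each active place takes part in network moves at a bounded rate for a time at most $L$. So these moves contribute $O(m)$ to the variance of $\mu$. An infection changes $V$ by at most $C(1+\Xi)$, where $\Xi$ counts the active places whose partners are sampled. Given $k$, the variable $\Xi$ is hypergeometric with mean at most $Ckm/N$. Under the weights $kS_k/X$, the mean of $k$ is $O(1)$ and that of $k^2$ is $O(d_{\max})$. Hence $\E\,\Xi^2\le C(1+md_{\max}/N)$, and the variance of $\mu$ is at most $Cm(1+md_{\max}/N)$.

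By Doob's inequality, $\mu$ falls below $-cm/2$ with probability at most $C(1/m+d_{\max}/N)$. Sum this over $m,2m,4m,\dots$, up to $N$. Outside an event of probability $C/m+o(1)$, we get $V(t)\ge cn(t)$ whenever $n(t)\ge m$. As $V(t)\le C(n(t)-n(t-L))$, the lemma follows.
\end{proof}

On the event of Lemma \ref{lem:growth}, $T_\varepsilon$ occurs within $C\log N$ of the time at which $n$ reaches $m$, because $n\le N$. Also $n(T_\varepsilon)\ge cN$ by the Cauchy--Schwarz inequality. Combine this with Lemma \ref{lem:early} and let $m\to\infty$. We find that $\Prob({\cal M})\to P_0$, that $n(\infty)$ is bounded in probability outside $\cal M$, and that w.h.p.\ on $\cal M$ we have $T_\varepsilon\le C\log N$.

\subsection{Passage to the Renewal Equation}

Put $\theta_N(t)=\exp(-\int_0^th)$ for $t\ge0$ and $\theta_N(t)=1$ for $t<0$. Let $j_N=-\theta_N'$, and define $w_N,u_N$ from $\theta_N$ by \eqref{eq:wu}.

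The process $\mu_k=S_k-S_k(0)+k\int_0^thS_k$ is a martingale with variance at most $N$. Solving this linear equation gives $|S_k-S_k(0)\theta_N^k|\le2\sup|\mu_k|$. Apply Doob's inequality for each $k$, and use the uniform bound on the contribution of large degrees. Uniformly in time and in probability, we obtain
\begin{equation}\label{eq:degrees}
\frac{N_s}N=G(\theta_N)+o(1),\quad \frac XM=\pi(\theta_N)+o(1),\quad \frac{X_2}M=\theta_N^2g'(\theta_N)+o(1).
\end{equation}

\begin{lemma}\label{lem:equation}
Fix $\vartheta\in(0,1)$. Let $T$ be the first time at which $X<\vartheta M$ or $\theta_N<\vartheta$, or $\log^2N$ if that is smaller. On $[0,T)$,
\[
q=w_Ng(\theta_N)+o(1),\qquad Y/M=\ell u_Ng(\theta_N)^2+o(1),
\]
\[
j_N(t)=\int_{-\infty}^tj_N(r)K_{\theta_N}(r,t)\,dr+o(1)+e(t).
\]
Here each $o(1)$ tends to zero uniformly in probability, and $\E\int_0^T|e|\,dt\to0$.
\end{lemma}

\begin{proof}
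Let $g_N=\exp(-\int_0^t\chi)$. Before $T$ we have $\int h\le\log(1/\vartheta)$ and $\chi\le Ch$, so $g_N$ is bounded below. By \eqref{eq:degrees},
\begin{equation}\label{eq:chi}
\chi=h\big(\theta_Ng'(\theta_N)/g(\theta_N)+o(1)\big),\qquad\text{and hence}\qquad g_N=g(\theta_N)+o(1).
\end{equation}
Every process used below jumps by $O(1/N)$ at network moves, which occur at rate $O(N)$, and by $O(d_v/N)$ when $v$ is infected. Its martingale part, stopped at $T$, therefore has variance $O(N^{-1}\log^2N)$.

Under exchange, $q/g_N=\theta_N+o(1)$ by \eqref{eq:degrees}. Under dormancy, \eqref{eq:dq} shows that $q/g_N$ has drift $\omega(\theta_N-q/g_N)+o(1)$. Solving this and using Doob's inequality gives $q/g_N=w_N+o(1)$. By \eqref{eq:dY}, $y=Y/(\ell Mg_N^2)$ has drift $\eta((q/g_N)^2-y)+O(d_{\max}/N)$. In the same way $y=u_N+o(1)$.

Now fix $t$, and consider for $s\le t$
\[
U(s)=\frac1{Mg_N(s)}\sum_{t_a\le s}\sigma_a(s)\psi_a(s,t),\qquad B(s,t)=\frac1M\sum_{t_a\le s}\nu_a(s)\psi_a(s,t).
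\]
Then $U(0)=O(d_{\max}/N)$ and $U(t)=I(t)/(Mg_N(t))=j_N(t)+o(1)$. The derivative of $\psi_a/g_N$ in $s$ cancels the first term of \eqref{eq:dsigma}. By \eqref{eq:new1} and \eqref{eq:chi}, the drift of $U$ at time $s$ is thus
\[
\big[\ell j_Ng'(\theta_N)u_N+o(1)\big](s)\,f(0,t-s)+\big[w_N(s)+o(1)\big]B(s,t)+O(1/N).
\]
For fixed $s$ and $t$, $B(s,t)$ is the value at $r=s$ of the process
\[
r\mapsto \frac1M\sum_{t_a\le r}\hat\nu_a(r,s)\psi_a(s,t),
\]
which starts at $O(d_{\max}/N)$. By \eqref{eq:new2}, its drift at time $r$ is
\begin{multline*}
\eta\ell\Big[j_N\pi'(\theta_N)\big(1-e^{-\omega(s-r)}\big)+j_Ng'(\theta_N)w_Ne^{-\omega(s-r)}+o(1)\Big]f(s-r,t-r)\\
+o(1)\,e^{-\omega(s-r)-\eta(t-s)},
\end{multline*}
with $j_N,\theta_N,w_N$ evaluated at $r$.

Integrate first in $r$ and then in $s$. The main terms give the kernel \eqref{eq:kernel}. The $o(1)$ terms multiply functions with bounded integrals, since $K$ is integrable and $B(s,t)\le C\eta e^{-\eta(t-s)}$. The martingale parts form $e(t)$, and $\E\int_0^T|e|\,dt=O(N^{-1/2}\log^5N)$.
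\end{proof}

The next lemma identifies the limit. It is the analogue, for \eqref{eq:main}, of Diekmann's uniqueness theorem for homogeneous mixing \cite{Diekmann}. We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}: if $k\in L^1(0,\infty)$ and its Laplace transform satisfies $1+\hat k(z)\ne0$ for $\operatorname{Re}z\ge0$, then $y\mapsto y+k*y$ has an inverse of the same form, with a kernel in $L^1(0,\infty)$.

\begin{lemma}\label{lem:unique}
Any two epidemic curves are translates of each other, and $x(t)>0$ for all $t$.
\end{lemma}

\begin{proof}
\emph{Integrated form.} Put $y_g=1-g(\theta)$ and $y_\pi=1-\pi(\theta)$. Define
\[
\Gamma_u(t)=\int_{-\infty}^tu\,dy_g=u(t)y_g(t)-\int_{-\infty}^tu'y_g\,ds,
\]
and define $\Gamma_w$ likewise. Here $u'=\eta(w^2-u)$ and $w'=\omega(\theta-w)$; under exchange all terms containing $\Gamma_w$ are absent. Let
\[
k_0=f(0,\cdot),\quad k_1(\tau)=\eta\int_0^\tau(1-e^{-\omega a})f(a,\tau)\,da,\quad k_2(\tau)=\eta\int_0^\tau e^{-\omega a}f(a,\tau)\,da,
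\]
so that $K=\ell(Z_xk_0+(Z_x+1)k_1+Z_xk_2)$. Integrating \eqref{eq:main} gives
\begin{equation}\label{eq:int}
x(t)=\ell\,(k_0*\Gamma_u+k_1*y_\pi+k_2*\Gamma_w)(t)-\ell\eta\int_{-\infty}^t(1-w(s))H(s,t)\,ds,
\end{equation}
\[
H(s,t)=\int_{-\infty}^sF(s-r,t-r)\Big[\big(1-e^{-\omega(s-r)}\big)dy_\pi(r)+e^{-\omega(s-r)}d\Gamma_w(r)\Big].
\]
If $\cal E$ is an independent exponential variable of rate $\eta$, then
\[
F(a,a+\tau)=\E\Big[1-\exp\Big(-\int_a^{a+\min(\tau,{\cal E})}\lambda\Big)\Big].
\]
This has total variation at most $2\int\E\lambda$ in $a$. Integration by parts therefore gives
\begin{equation}\label{eq:H}
|H(s,t)|\le C\sup_{r\le s}\big(|y_\pi(r)|+|\Gamma_w(r)|\big).
\end{equation}
As $H$ is linear in $(y_\pi,\Gamma_w)$, the same bound holds for differences.

\emph{Forward uniqueness.} Let $\Delta$ denote the difference between two solutions, and suppose that they agree up to time $t_1$. The kernels $k_i$ are bounded, so \eqref{eq:int} and \eqref{eq:H} give
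\[
\sup_{[t_1,t]}|\Delta x|\le C(t-t_1)\sup_{[t_1,t]}|\Delta x|\qquad(t\le t_1+1),
\]
with $C$ independent of $t_1$. Hence they agree forever. Comparison with the solution $\theta\equiv1$ shows that $x>0$ everywhere.

\emph{Decay at $-\infty$.} Let $\alpha>0$ solve $\hat K(\alpha)=1$. As $K$ is a density, $\alpha$ is the only zero of $1-\hat K$ with $\operatorname{Re}z\ge\alpha$. By the Riemann--Lebesgue lemma there are only finitely many zeros with $\operatorname{Re}z\ge\alpha/2$. Fix $\beta\in(0,\alpha)$ such that there is no other zero with $\operatorname{Re}z\ge\beta$. Choose $L$ and $\varepsilon$ with $(1-\varepsilon)\int_0^LK(\tau)e^{-\beta\tau}d\tau>1$.

By \eqref{eq:sandwich}, $x\ge(1-\varepsilon)K*x$ up to any time $t_0$ at which $x$ is still small enough. We claim that
\begin{equation}\label{eq:decay}
x(t)\ge x(s)\,e^{\beta(t-s-L)}\qquad(s\le t\le t_0).
\end{equation}
For $t\le s+L$ this follows from monotonicity. At a first later time of failure there would be equality, whereas $x\ge(1-\varepsilon)K*x$ gives strict inequality there. This proves the claim. Write $\|y\|=\sup_{t\le0}e^{-\beta t}|y(t)|$. Then $\|x\|\le e^{\beta L}x(0)$ whenever $x(0)$ is small.

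\emph{Comparison.} Let $W(\tau)=\int_\tau^\infty K(s)e^{-\alpha(s-\tau)}ds$. Then $W\in L^1$, $W(0)=1$, $W'=\alpha W-K$, and $1-\hat K(z)=(z-\alpha)\hat W(z)$. For an epidemic curve, $W*x$ is continuous, positive and nondecreasing, and it vanishes at $-\infty$. So we can translate two curves to make $(W*x)(0)$ equal, and both norms $\|x\|$ at most an arbitrarily small $\delta$.

The norms of $1-w$, $1-u$, $u'$ and (under dormancy) $w'$ are $O(\delta)$, and those of their differences are $O(\|\Delta x\|)$. Since $g'$ is continuous at $1$,
\[
\Delta y_\pi=(Z_x+1)\Delta x,\qquad \Delta\Gamma_u=Z_x\Delta x,\qquad\Delta\Gamma_w=Z_x\Delta x,
\]
up to errors of norm $o(1)\|\Delta x\|$ as $\delta\to0$. By \eqref{eq:H}, the last term of \eqref{eq:int} contributes $O(\delta)\|\Delta x\|$. Thus
\[
\Delta x=K*\Delta x+e,\qquad\|e\|=o(1)\|\Delta x\| .
\]
The function $\Omega=W*\Delta x$ satisfies $\Omega'=\alpha\Omega+e$ and $\Omega(0)=0$. Hence $\|\Omega\|\le\|e\|/(\alpha-\beta)$. With $k=(\alpha+1)W-K$, we have
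\[
\Delta x+k*\Delta x=(\alpha+1)\Omega+e,\qquad1+\hat k(z)=(z+1)\hat W(z)\ne0\quad(\operatorname{Re}z\ge\beta).
\]
The Paley--Wiener theorem, applied to $e^{-\beta\tau}k(\tau)$, yields $\|\Delta x\|\le C\|e\|=o(1)\|\Delta x\|$. For small $\delta$ the curves therefore agree up to time $0$, and so for all time.
\end{proof}

Take $\varepsilon$ from Lemma \ref{lem:growth}, and $\delta>0$ with $\pi(1-\delta)\ge1-\varepsilon/2$. Let $t_N$ be the first time at which $\theta_N=1-\delta$. Condition on $\cal M$. By \eqref{eq:degrees}, w.h.p.\ $t_N<T_\varepsilon\le C\log N$. Lemma \ref{lem:growth}, with $m$ of order $\log N$, shows that w.h.p.
\begin{equation}\label{eq:past}
n(t_N-iL)\le\log N+(1-c_1)^iN\qquad(i=0,1,\dots).
\end{equation}
Since $h\le\lambda^*$, Lemma \ref{lem:equation} with a small $\vartheta$ applies w.h.p.\ up to any fixed time after $t_N$.

Put the conditioned epidemics on one probability space. Every subsequence has a further subsequence along which, almost surely, all these errors vanish and \eqref{eq:past} eventually holds. The functions $\theta_N(t_N+\cdot)$ are $\lambda^*$-Lipschitz, so they have locally uniform limit points $\theta$. Along such a limit the shifted $j_N$ converge weak-$*$ in $L^\infty$. The shifted kernels converge pointwise and are dominated by $K(t-r)$. Hence $\theta$ satisfies \eqref{eq:main}. Also $\theta(0)=1-\delta$, and $\theta(-\infty)=1$ by \eqref{eq:degrees} and \eqref{eq:past}. This proves that an epidemic curve exists.

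A monotone function takes only countably many values more than once, so we may choose $\delta$ such that the curve takes the value $1-\delta$ only once. By Lemma \ref{lem:unique}, all limit points then coincide. Thus $\theta_N(t_N+\cdot)\to\theta$ in probability, uniformly on bounded intervals. By monotonicity, the convergence is uniform on every half-line $(-\infty,\tau]$.

\subsection{The Declining Phase}

It remains to exclude a late resurgence. If $\theta_\infty=0$, monotonicity and \eqref{eq:degrees} suffice, so assume that $\theta_\infty>0$. Integrating \eqref{eq:main} gives
\begin{equation}\label{eq:total}
x_\infty=\int_{-\infty}^\infty j(r)\int_r^\infty K_\theta(r,t)\,dt\,dr .
\end{equation}
The inner integral is at least $R(\theta_\infty)$, and it tends to $\Ro>1$ as $r\to-\infty$. Moreover $j$ has positive mass on every left half-line, and total mass $x_\infty$. It follows that $R(\theta_\infty)<1$.

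Fix a small $\varepsilon>0$, and put $t^*=t_N+\tau$ with $\tau$ large. By \eqref{eq:degrees} and Lemma \ref{lem:equation}, the values of $X/M$, $X_2/M$, $q$ and $Y/M$ at time $t^*$ are w.h.p.\ as close as we wish to those in \eqref{eq:state} with $c=\theta_\infty$.

Freeze the set of places that are susceptible at time $t^*$, and define $q^*$ and $Y^*$ from this set in the same way as $q$ and $Y$. They dominate $q$ and $Y$, and their drifts are \eqref{eq:dq} and \eqref{eq:dY} with $\chi=0$ and $X=X(t^*)$. Apply Lemma \ref{lem:long} first to $Mq^*$ and then to $Y^*$, each centred at its value in \eqref{eq:state}. Under exchange $q^*$ is constant, and for $\eta=0$ so is $Y^*$. We find that w.h.p., throughout $[t^*,N^3]$,
\[
q\le\pi(\theta_\infty)+\varepsilon,\qquad Y/M\le\ell u_{\theta_\infty}g(\theta_\infty)^2+C\varepsilon .
\]
Stop when one of these bounds fails, or when $\varepsilon'N$ further vertices have been infected. Here $\varepsilon'>0$ is any number so small that $\varepsilon'N$ vertices hold at most $\varepsilon M$ stubs.

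Use $V$ with $D=L=\infty$ and $\bar q=\pi(\theta_\infty)+\varepsilon$. Since $X_2$ only decreases, \eqref{eq:Vbar} gives $\bar V\le R(\theta_\infty)+C\varepsilon\le1-c$ for small $\varepsilon$. By \eqref{eq:dV}, the drift of $V$ is at most $-cI$ plus errors. These errors total at most $o(1)\sum_vd_v\int_0^\infty s\lambda_v(s)\,ds$, which has mean $o(N)$. As $V\ge0$, the expected number of infections between $t^*$ and the stopping time is at most
\[
c^{-1}\,\E[V(t^*);\,t_N<\infty]+o(N).
\]

Now $V_a(t^*)\le C\int_{t^*}^\infty\lambda_a$. Separate the vertices infected before and after time $t_N+\tau/2$. For the latter, the profile is fresh at the moment of infection. This gives
\[
\limsup_N\frac{\E[V(t^*);\,t_N<\infty]}{M}\le C\int_{\tau/2}^\infty\E\lambda+C\big[\pi(\theta(\tau/2))-\pi(\theta(\tau))\big],
\]
which tends to $0$ as $\tau\to\infty$. By Markov's inequality, the probability of $\varepsilon'N$ infections after $t^*$ tends to zero as $N\to\infty$ and then $\tau\to\infty$. Since $\varepsilon'$ is arbitrarily small, the convergence is uniform on $\mathbb R$. This completes the proof of Theorem \ref{thm:main}. \qed

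\section{Results for the simplest networks}

For $\eta=0$, equation \eqref{eq:main} integrates to $x=f(0,\cdot)*(1-g(\theta))$, the known static equation \cite{KN,BR}.

For constant rates of transmission $\lambda_i$ and removal $\lambda_r$, we have $f(a,\tau)=\lambda_ie^{-\lambda_r\tau-(\lambda_i+\eta)(\tau-a)}$. Differentiating \eqref{eq:main} then gives
\begin{equation}\label{eq:ode}
j'=\lambda_i\ell\big[g'(\theta)uj+\eta w\Pi\big]-(\lambda_i+\lambda_r+\eta)j,
\end{equation}
\[
\Pi(t)=\int_{-\infty}^te^{-\lambda_r(t-r)}\Big[\big(1-e^{-\omega(t-r)}\big)dy_\pi(r)+e^{-\omega(t-r)}d\Gamma_w(r)\Big].
\]
Here $\Pi$ is the infectious fraction of the stubs available for linking. Put $\phi_I=j/\lambda_i$, $\phi_S=\ell ug(\theta)$ and, under dormancy, $\phi_D=\ell_0w$. Then \eqref{eq:wu} and \eqref{eq:ode} are the dynamic fixed-degree and dormant-contact equations of \cite{MSV}, which Theorem \ref{thm:main} therefore proves. The assumption of \cite{LD} concerns the force of infection on a susceptible partner of a susceptible vertex. Equations \eqref{eq:dY} and \eqref{eq:chi} show that it tends to the mean-field value $jg'(\theta)/g(\theta)$, as conjectured.

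We now consider exchange and vary $\eta$. With $\cal E$ exponential of rate $\eta$,
\[
K(\tau)=\E\Big[\lambda(\tau)\exp\Big(-\int_{\max(\tau-{\cal E},0)}^\tau\lambda\Big)\big(Z_x+1\{{\cal E}<\tau\}\big)\Big].
\]
The expression inside the expectation decreases with $\cal E$. So $K$, $\Ro$ and the growth rate $\alpha$ are all nondecreasing in $\eta$, for every profile.

The final size behaves differently. On a static network, the neighbours of a susceptible vertex are disproportionately susceptible. Exchange removes this correlation, through the factor $u$, and so builds herd immunity faster. Counterintuitive effects are known when people drop links to avoid infection \cite{LBSB}, but here the network does not respond to the disease at all.

\begin{theorem}\label{thm:collapse}
Let $0<\delta\le1/7$. Take degrees $2$ and $3$ with $g(x)=(1-\delta)x+\delta x^2$, and let $\lambda(\tau)=2\log(1/\delta)$ for $1\le\tau\le2$ and $\lambda(\tau)=0$ otherwise. Then $\Ro>1$ for all $\eta$. The limiting final size of a major outbreak is at least $1-2\delta^2$ for $\eta=0$, and at most $720\delta$ for $\eta=\delta$.
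\end{theorem}

\begin{proof}
For $\eta=0$ we have $\Ro=(1+\delta)(1-\delta^2)>1$ and $x_\infty=(1-\delta^2)(1-g(\theta_\infty))$. Hence $\theta_\infty=\delta/(1-\delta^2)$, and $G(\theta_\infty)\le\theta_\infty^2\le2\delta^2$.

Let $\eta=\delta$ and $T_0=F(0,\infty)$. Then $0.7\le e^{-2\delta}(1-\delta^2)\le T_0\le1$. Since $F(a,\infty)$ is at most $1$ and vanishes for $a>2$,
\[
\Ro\le(1+\delta)+2\delta(2+\delta)\le1+6\delta\le2 .
\]
The kernel $K$ vanishes on $[0,1)$, so $x(t)\le(K*x)(t)\le\Ro\,x(t-1)$. Therefore $x(t-a)\ge\frac12e^{-6\delta a}x(t)$, and
\[
1-u(t)\ge\int_0^\infty\delta e^{-\delta a}x(t-a)\,da\ge x(t)/14 .
\]
The inner integral in \eqref{eq:total} is thus at most $\Ro-T_0x(r)/14$. This gives $x_\infty\le\Ro x_\infty-T_0x_\infty^2/28$, so $x_\infty\le240\delta$. Finally $1-G(\theta_\infty)\le3x_\infty$.
\end{proof}

A reduction also occurs for constant rates on standard networks.

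\begin{theorem}\label{thm:markov}
Consider exchange with constant rates, and suppose that $Z_x>1$ and $g''(1)<\infty$. If
\begin{equation}\label{eq:criterion}
g''(1)<2Z_x(Z_x-1),
\end{equation}
there is $R^*>1$ with the following property. Whenever the static reproduction number lies in $(1,R^*)$, the limiting final size is strictly smaller for all sufficiently small $\eta>0$ than for $\eta=0$. If the opposite strict inequality holds in \eqref{eq:criterion}, the same is true with ``larger'' in place of ``smaller''.
\end{theorem}

\begin{proof}
Scale time so that $\lambda_i=1$, and put $\rho=\lambda_r$. Let $\Phi(c)=1-g(c)-(1+\rho)(1-c)$. The static curve satisfies $j=\Phi(\theta)$. The concave function $\Phi$ is negative below the static value of $\theta_\infty$, and positive between that value and $1$.

Integrating \eqref{eq:ode} over $\mathbb R$, and using $u'=-\eta(u-\theta^2)$ to integrate by parts, we get $\Phi(\theta_\infty)=-\eta\,{\cal I}_\eta$, where
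\[
{\cal I}_\eta=-x_\infty+\int\theta\,\Pi\,dt-\int(u-\theta^2)\big(g(\theta)-g(\theta_\infty)\big)\,dt .
\]
So for $\eta>0$ the final size is below its static value if ${\cal I}_\eta<0$, and above it if ${\cal I}_\eta>0$.

We show that ${\cal I}_\eta\to{\cal I}_0$ as $\eta\to0$. Normalize the curves by a common small value of $x(0)$. They all attain it, because $R(\theta_\infty)<1$ and $K_c\ge(1-\varepsilon)K$ for $c$ near $1$. As $K$ increases with $\eta$, the bound \eqref{eq:decay} gives $x(t)\le Ce^{\beta t}$ uniformly in $\eta$. The curves are uniformly Lipschitz and $u\to1$ pointwise. So every limit point is a static epidemic curve, and by Lemma \ref{lem:unique} the curves converge locally uniformly to the static one.

Choose $t_1$ such that $g'(\theta(t_1))<1+\rho$ on the static curve, which is possible since $R(\theta_\infty)<1$. We have $\Pi'=\pi'(\theta)j-\rho\Pi$. Together with \eqref{eq:ode}, this gives
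\[
(j+\sqrt\eta\,\Pi)'\le-c\,(j+\sqrt\eta\,\Pi)
\]
for $t\ge t_1$ and all small $\eta$. Both tails are therefore uniformly exponentially small, and dominated convergence gives ${\cal I}_\eta\to{\cal I}_0$.

Now let the static reproduction number decrease to $1$, so that $\rho\to Z_x-1$ and $x_\infty\to0$. Since $\int\Pi\,dt=(1-\pi(\theta_\infty))/\rho$, the second term of ${\cal I}_0$ is asymptotic to $x_\infty(Z_x+1)/(Z_x-1)$. In the third term, $u=1$ and $dt=|d\theta|/\Phi(\theta)$. Also $\Phi(\theta)=\frac12g''(\xi)(1-\theta)(\theta-\theta_\infty)$ for some $\xi\in(\theta_\infty,1)$. So that integral is asymptotic to $4Z_xx_\infty/g''(1)$. Hence
\[
\frac{{\cal I}_0}{x_\infty}\to\frac2{Z_x-1}-\frac{4Z_x}{g''(1)},
\]
which is negative exactly when \eqref{eq:criterion} holds.
\end{proof}

For regular networks of degree at least $3$, $g''(1)=Z_x(Z_x-1)$, so \eqref{eq:criterion} always holds. For binomial networks, in the Poisson limit, $Z_x=z_1$ and $g''(1)=z_1^2$. For exponential networks, $Z_x=2z_1$ and $g''(1)=6z_1^2$. In both cases \eqref{eq:criterion} reads $z_1>2$. It therefore holds for the binomial and exponential networks studied in \cite{DP}.

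The effect is not confined to small epidemics. For degree $3$ we have $\Phi(\theta)=(1-\theta)(\theta-\rho)$. Bounding $\int\theta\Pi$ by $\int\Pi$ gives
\[
\frac{{\cal I}_0}{1-\rho}\le\frac1\rho-\frac{1+\rho+\rho^2}3-\frac{(1+\rho)^2}2<0\qquad(3/5\le\rho<1).
\]
This range contains static final sizes $1-\rho^3$ up to $0.784$.

\section{Extensions}

\subsection{Infectious and removed vertices}

Give each vertex a time-to-removal $\tau_r$, with the pairs $(\lambda,\tau_r)$ independent and identically distributed. Let $\Psi(\tau)=\Prob(\tau_r>\tau)$. Under the conditions of Theorem \ref{thm:main}(b), the number $N_i$ of infected vertices not yet removed satisfies
\[
\frac{N_i(t_N+t)}N\to\int_0^\infty G'(\theta(t-\tau))\,j(t-\tau)\,\Psi(\tau)\,d\tau,
\]
uniformly in $t$ and in probability, conditionally on $\cal M$.

To see this, list the vertices in order of infection. In this order their times-to-removal are independent and identically distributed. Cut the list into blocks of $\varepsilon N$ vertices and apply the Glivenko--Cantelli theorem to each block. Bound the infection times in a block by its first and last ones. By monotonicity these bounds telescope, so the number removed by time $t$ differs from $\int n(t-\tau)\,\Prob(\tau_r\in d\tau)$ by at most $2\varepsilon N+o(N)$, uniformly in $t$. This is a mixture of translates of $n$, to which Theorem \ref{thm:main} applies.

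\subsection{Intermittent links}

Let each link carry an independent copy of a stationary measurable process $b(t)\in[0,1]$, which multiplies the transmission rate along it. This covers random link weights, as well as on and off periods with general distributions. Theorem \ref{thm:main} remains true when $f$ is computed from the profile $b(\tau)\lambda(\tau)$ and the links of $\cal B$ carry the same processes.

In the proof, reveal the whole path of a link as soon as one of its ends is infected. In every term multiplied by $\sigma_a$, replace $\lambda_a$ by $b\lambda_a$, with $b$ the path of the current link. In every term multiplied by $\nu_a$ or $\hat\nu_a$, use the average of the resulting $\psi_a$ over a fresh path. New links, and links between two susceptible places, have unrevealed paths. So the drifts of $U$, $B$ and $V$ keep their form, and by stationarity the mean of $\psi_a$ at infection is the new $f$. All bounds persist because $b\le1$.

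\section{Conclusions and Discussion}

Equation \eqref{eq:main} gives the exact large-population course of a disease with a general infectivity profile on a network with partner turnover. It needs only the degree distribution, the turnover rates and the function $f$, and it holds from the first case to the final size. It also shows that a static network is not a best case: exchange can speed up the start of an epidemic and still make it much smaller.

We have not obtained a rate of convergence or the distribution of the delay $t_N$. Partner replacement after non-exponential times, births and deaths, and loss of immunity also lie outside the present proof.

\end{document}
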